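# Checkerboard order up to the entropy ln 2 in bosonic mixtures on a lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-component hard-core bosons with on-site repulsion at half filling, on square and cubic lattices. Monte Carlo simulations put the largest critical entropies per particle for Ising antiferromagnetic order at about $0.25\,k_B$ in two dimensions and $0.5\,k_B$ in three. We prove that the same order survives at any entropy per particle below $k_B\ln2\approx0.693\,k_B$, in both dimensions, if the light component tunnels much faster along one axis. The system is homogeneous and both components are mobile. We obtain the limiting relation between entropy and order parameter exactly, and show that no choice of temperature improves it in this regime. The results are asymptotic, and the gain in entropy is paid for by long hold times.

## I. Introduction

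Loading an optical lattice is at best adiabatic, so the entropy per particle decides whether a magnetic phase of cold atoms can be reached. We set $k_B=1$. For half-filled two-component hard-core bosons, Capogrosso-Sansone, Söyler, Prokof'ev and Svistunov [1] computed critical entropies of $0.25\pm5\%$ in 2D and $0.5\pm20\%$ in 3D for the Ising antiferromagnet, or double checkerboard. Their values for the $xy$-ferromagnet are smaller.

The best controlled values we know for homogeneous half-filled mixtures come from the nearest-neighbor Ising limit: $0.306$ in 2D [2] and $0.558$ in 3D [3]. Simulations of the fermionic Hubbard model give $0.487(23)$ [4]. Dynamical mean-field theory gives $\ln2$ at strong coupling, but is known to overestimate the critical entropy [5]. At other fillings, phase separation can store extra entropy [6]. On the rigorous side, checkerboard order is known at low temperature for static or slow heavy particles [7–9].

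In this work we show that the value $\ln 2$ can actually be approached. We consider, in dimension $d\ge2$,

$$
H=-t_aX_a-tX_\parallel-t'X_\perp+U\sum_i\big(n^a_i-\tfrac12\big)\big(n^b_i-\tfrac12\big).\tag{1}
$$

Here $X_a=\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm h.c.})$, and $X_\parallel$, $X_\perp$ are the corresponding sums for $b$ over bonds parallel and perpendicular to the first axis. Both species are hard-core bosons. The model of Ref. [1] is the case $t'=t$. We take $t\gg t',t_a$, as a species-selective lattice would provide. The choice $t'=t_a$ is allowed.

The lattice is a torus of size $\ell L\times L\times\dots\times L$ with $N$ sites, where $L$ is a multiple of 4 and $\ell$ is a fixed integer. We use the grand-canonical state $e^{-\beta H}/Z$, with entropy $S$. By particle-hole symmetry each species is half filled, so $N$ is also the mean number of particles.

With $\eta_i=\pm1$ on the two sublattices, put

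$$
\sigma_i=\eta_i(2n_i^a-1),\qquad M=\frac1N\sum_i\sigma_i,\qquad M_b=\frac1N\sum_i\eta_i(2n_i^b-1).
$$

Long-range order is measured by $\langle M^2\rangle$ and by $\langle MM_b\rangle$, which is the structure factor used in Ref. [1]. Define

$$
\lambda=\ln\frac tU,\qquad T_*=\frac{U^2\lambda}{8\pi t},\qquad s(m)=-\sum_\pm\frac{1\pm m}{2}\ln\frac{1\pm m}{2}.
$$

**Theorem 1.** Let $d\ge2$, $0<m<1$, $\varepsilon>0$ and $K=m^{-1}\operatorname{artanh}m$. For every sufficiently small $\kappa>0$ there are $\ell$ and $u_0>0$ with the following property. If

$$
0<U/t\le u_0,\qquad T=T_*/K,\qquad t_a=\kappa T,\qquad 0\le t'\le T,
$$

then for all sufficiently large $L$,

$$
|\langle M^2\rangle-m^2|\le\varepsilon,\qquad
\Big|\frac{2\pi t}{U\lambda}\langle MM_b\rangle+m^2\Big|\le\varepsilon,\qquad
|S/N-s(m)|\le\varepsilon .\tag{2}
$$

Since $s(m)\to\ln2$ as $m\to0$, **the double checkerboard occurs at entropies per particle arbitrarily close to $\ln2$**, in 2D and in 3D. The order need not be faint to pass the earlier values: $m=0.5$ gives $s=0.562$, above the 3D Ising value, and $m=0.2$ gives $s=0.673$.

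**Theorem 2.** Given $0<m<1$ and $\varepsilon>0$, suppose that $U/t$, $t_a/t$ and $t'/t$ are sufficiently small and $L$ is sufficiently large. Then, at every temperature, $\langle M^2\rangle\ge m^2$ implies $S/N\le s(m)+\varepsilon$.

The mechanism is the Peierls instability of the light chains, proposed for Bose-Fermi mixtures in Ref. [10]. It couples the heavy atoms of a chain weakly over a long distance, so they order with almost no entropy lost to short-range correlations. Heavy-atom tunneling then locks the chains together. Fontes et al. [11] proved a classical analogue, in which a Kac potential along the chains is put in by hand. Here that potential must be derived from Eq. (1), with quantum heavy particles.

Below, $C$ denotes constants depending only on $d$ and $K$. The symbol $o(1)$ denotes an error, uniform in the heavy configuration, that vanishes when first $L\to\infty$ and then $U/t\to0$. In this limit $K=\beta T_*$, $\kappa=\beta t_a$ and $\ell$ are fixed and $\beta t'\le2$.

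## II. Ground state of the light component

We start with the light atoms in a frozen background $\sigma$:

$$
H_b(\sigma)=-tX_\parallel-t'X_\perp+\sum_iV_i\big(n_i^b-\tfrac12\big),\qquad V_i=\tfrac U2\eta_i\sigma_i .
$$

For later use we allow any real $\sigma_i$ with $|\sigma_i|\le2$.

Apply the Jordan–Wigner transformation to each chain, of length $R=\ell L$. Up to a boundary term of norm at most $2t$ per chain,

$$
-tX_\parallel=E_0+\mathcal E .
$$

Here $E_0$ and $\mathcal E\ge0$ are the ground-state and excitation energies of antiperiodic free fermions with dispersion $e_p=-2t\cos p$. The boundary terms are $O(tN/R)$ and do not contribute as $L\to\infty$. Let $P_\pm$ project on the one-particle modes with $\pm e_p>0$. Their diagonal elements in position space equal $1/2$.

Divide every chain into segments $I$ of $2\ell$ sites, and let $M_I$ be the average of $\sigma$ over $I$.

**Lemma 1.** As operators,

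$$
\Big(1-\frac2\lambda\Big)\mathcal E+\sum_iV_i\big(n_i^b-\tfrac12\big)\ \ge\ -T_*\Big[\frac12\sum_I|I|M_I^2+o(1)N\Big].\tag{3}
$$

*Proof.* It suffices to treat one chain. Let $\gamma$ be the one-particle density matrix of any state, and put $Q=\gamma-P_-$ and $G=P_+QP_+-P_-QP_-$. As in Ref. [12], the identity $G-Q^2=\gamma-\gamma^2$ gives $G\ge Q^2$. The expectation of the left side of (3) is

$$
(1-2/\lambda)\sum_p|e_p|G_{pp}+\operatorname{Tr}VQ .
$$

Put $w=U\lambda^{1/4}$ and $w_p=\max(|e_p|,w)$. Since $G_{pp}\le1$, replacing $|e_p|$ by $w_p$ costs at most $CRw^2/t=o(1)T_*R$. The diagonal blocks of $Q$ contribute at least $-U\operatorname{Tr}G\ge-(U/w)\sum_pw_pG_{pp}$ to $\operatorname{Tr}VQ$. Also

$$
\sum_pw_pG_{pp}\ge\sum_{e_p<0<e_{p'}}(w_p+w_{p'})|Q_{pp'}|^2 .
$$

Completing the square in $Q_{pp'}$ bounds the expectation from below by

$$
-\frac{1}{1-2/\lambda-U/w}\,\frac{U^2}{4}\sum_k\chi(k+\pi)|\hat\sigma(k)|^2-o(1)T_*R ,
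$$

where $\hat\sigma$ is the unitary Fourier transform and

$$
\chi(q)=\frac1R\sum_{p:\ e_p<0<e_{p+q}}\frac1{w_p+w_{p+q}} .
$$

We need two bounds on $\chi$. From $1/(x+y)\le(1/x+1/y)/4$, for large $R$,

$$
\chi(q)\le\frac1{4R}\sum_p\frac1{w_p}\le\frac{\lambda+C}{4\pi t}.
$$

For $0<|q|<\pi$ the sum defining $\chi$ has $R|q|/2\pi$ terms, each with denominator at least $4t|\sin(q/2)|\cos(q/2)$. Hence $\chi(q)\le1/[8t\cos(q/2)]$. Also $\chi(0)=0$.

By the second bound, the modes with $|k|>k_0=\lambda^{-1/2}$ contribute $O(U^2\lambda^{1/2}R/t)=o(1)T_*R$. By the first, the remaining modes contribute at most $(1+o(1))T_*\|f\|^2/2$, where $f$ is the projection of $\sigma$ on $|k|\le k_0$.

Finally, let $\Pi$ be the projection that averages over segments. The Poincaré inequality gives $\|f-\Pi f\|\le2\ell\|\nabla f\|\le2\ell k_0\|f\|$. Therefore

$$
\|f\|^2=\langle f,\sigma\rangle\le\|f\|\big(\|\Pi\sigma\|+4\ell k_0\sqrt R\big).
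$$

Since $\|\Pi\sigma\|^2=\sum_I|I|M_I^2\le4R$, Eq. (3) follows. ∎

Transverse hopping has no first-order effect, because a single chain has no condensate. We show this by adapting an uncertainty argument of Pitaevskii and Stringari [13].

**Lemma 2.** For every $\varepsilon>0$ there is $A$ such that $X_\perp\le\varepsilon N+A\mathcal E/t$ for all large $L$.

*Proof.* Take a real, finitely supported function $f$ with $f(0)=1$, and put $N_i=\sum_xf(x)(n^b_{i+x\mathbf e_1}-\frac12)$. For a transverse neighbor $j$ of $i$,

$$
[N_i,\,b_i^\dagger b_j-b_j^\dagger b_i]=b_i^\dagger b_j+b_j^\dagger b_i .
$$

So $\langle X_\perp\rangle\le2(d-1)\sum_i\|N_i\psi\|$ in any state $\psi$.

Write the chain fermion at site $z$ as $u_z+v_z^\dagger$, where $u_z$ and $v_z$ annihilate the Fermi sea. Then

$$
n^b_z-\tfrac12=u_z^\dagger u_z-v_z^\dagger v_z+v_zu_z+u_z^\dagger v_z^\dagger .
$$

The pair-annihilation part $B$ of $N_i$ obeys $[B,B^\dagger]\le\Theta:=\|P_+fP_-\|_{\rm HS}^2$. Thus, with $z=i+x\mathbf e_1$,

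$$
\|N_i\psi\|\le\sqrt\Theta+\sum_x|f(x)|\big(3\|u_z\psi\|+\|v_z\psi\|\big).
$$

Let $D=\sum_z(u_z^\dagger u_z+v_z^\dagger v_z)$ count the excitations. Summing over $i$ gives

$$
\langle X_\perp\rangle\le2(d-1)\Big[N\sqrt\Theta+4\|f\|_1\sqrt{N\langle D\rangle}\Big].
$$

As $L\to\infty$, $\Theta\to(2\pi)^{-2}\int_{-\pi}^\pi|q||\hat f(q)|^2dq$, where $\hat f(q)=\sum_xf(x)e^{-iqx}$. This limit can be made arbitrarily small: take $\hat f\propto1/|q|$ on $q_0<|q|<1$ with $q_0$ small, and then truncate $f$. For any fixed $w>0$ and large $L$ we also have $D\le CNw/t+\mathcal E/w$. Choosing $w/t$ small and applying the arithmetic-geometric mean inequality proves the claim. ∎

Now split $\mathcal E=(1-2/\lambda)\mathcal E+\mathcal E/\lambda+\mathcal E/\lambda$. Use the first part in Lemma 1. The second absorbs $t'A\mathcal E/t$ from Lemma 2, because $\lambda t'/t\to0$. The third gives $\operatorname{Tr}_be^{-\beta\mathcal E/\lambda}=e^{o(1)N}$, because $\beta t/\lambda\to\infty$. We obtain

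$$
\ln\operatorname{Tr}_be^{-\beta H_b(\sigma)}\le-\beta E_0+\frac K2\sum_I|I|M_I^2+o(1)N.\tag{4}
$$

For a uniform background $\sigma_i=m'$, $|m'|\le1$, there is a matching trial state. Put each chain in its fermionic ground state in the staggered potential of amplitude $\Delta=Um'/2$. Each chain has a definite particle number, so $\langle X_\perp\rangle=0$. The energy gain per site is

$$
\frac1R\sum_{e_p<0}\Big(\sqrt{e_p^2+\Delta^2}-|e_p|\Big)\ge\frac{\Delta^2}R\sum_{e_p<0}\frac1{2|e_p|+U}.
$$

As $R\to\infty$ the right side tends to a limit of at least $\Delta^2\lambda/4\pi t$. Therefore

$$
\beta\langle H_b(m')\rangle\le\beta E_0-N\big[Km'^2/2-o(1)\big].\tag{5}
$$

## III. Finite-temperature results

### A. Free energy

For $K>1$ let $m>0$ solve $m=\tanh Km$. The Curie–Weiss pressure is

$$
\varphi(K)=\max_x\Big[s(x)+\frac K2x^2\Big]=\max_h\Big[\ln2\cosh h-\frac{h^2}{2K}\Big],
$$

with maxima exactly at $x=\pm m$ and $h=\pm Km$.

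We need the partition function $Z_a(\kappa,h)=\operatorname{Tr}_a\exp(\kappa X_a+\sum_ih_i\sigma_i)$ of the heavy atoms alone. For small $\kappa$, uniformly in $|h_i|\le K$,

$$
\ln Z_a=\sum_i\ln2\cosh h_i+\kappa^2\sum_{\langle ij\rangle}g(h_i,h_j)+O(\kappa^3N),\qquad
g(h,h')=\frac{\tanh h+\tanh h'}{4(h+h')}.\tag{6}
$$

To see this, expand in $\kappa X_a$ and group the bonds into connected sets. By Hölder's inequality, a set of $n$ bonds has activity at most $(e^{|\kappa|}-1)^n$. The Kotecký–Preiss theorem [14] then shows that $\ln[Z_a(\kappa,h)/Z_a(0,h)]$ is analytic and bounded by $CN$ in a complex disk of $\kappa$ whose radius depends only on $d$. Cauchy's estimate gives the remainder. The second-order term is read off from the two-site trace $2\cosh(h-h')+2\cosh\sqrt{(h+h')^2+\kappa^2}$.

At $h=Km$ we have $g(h,h)=1/4K$ and $g(h,-h)=(1-m^2)/4$. Since $\sinh2h>2h$,

$$
\Gamma:=g(h,h)-g(h,-h)>0 .
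$$

This difference is what aligns neighboring chains.

*Lower bound.* Apply the Gibbs variational principle to a product state. For $a$, take the state defining $Z_a$ with $h_i=h=Km$. By symmetry it has a uniform magnetization $m'$. For $b$, take the trial state of Eq. (5). Since $Km'^2/2-hm'\ge-h^2/2K$,

$$
p:=\frac{\ln Z+\beta E_0}{N}\ \ge\ \varphi+\frac{d\kappa^2}{4K}-C\kappa^3-o(1).\tag{7}
$$

*Upper bound.* The worldline expansion of $Z$ defines a probability measure $\mathbb P$. Let $\omega=\{\sigma_i(\tau)\}_{0\le\tau\le1}$ be a closed heavy trajectory with $n$ hops. Its weight is $\kappa^nW(\omega)\,d\omega$, where $d\omega$ integrates over the hop times and $W$ is the time-ordered trace of $\exp[-\beta\int H_b(\sigma(\tau))d\tau]$. Hölder's inequality for traces and Eq. (4) give

$$
W(\omega)\le e^{-\beta E_0+\mathcal Q(\omega)+o(1)N},\qquad
\mathcal Q=\frac K2\sum_I|I|\int_0^1M_I(\tau)^2d\tau .\tag{8}
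$$

For a set $E$ of trajectories, put $\Xi(E)=\int_E\kappa^ne^{\mathcal Q}d\omega$.

Let $\nu_I$ count the jumps of the $\sigma_i$ in $I$, so that $\sum_I\nu_I=2n$. Because trajectories are closed,

$$
|M_I(\tau)-M_I(0)|\le\nu_I/|I|.\tag{9}
$$

Hence $\mathcal Q\le\frac K2\sum_I|I|M_I(0)^2+2Kn$. For a fixed $\sigma(0)$, the integral of $(\kappa e^{2K})^n$ is a diagonal element of $\exp(\kappa e^{2K}X_a)$, so it is at most $e^{C\kappa N}$.

To sum over $\sigma(0)$, cut each segment into two *blocks* of $\ell$ sites, with averages $x$ and $x'$. There are $(\ell+1)^2$ such pairs. Each contributes at most $e^{2\ell\psi(x,x')}$, where

$$
\psi(x,x')=\frac{s(x)+s(x')}2+\frac K8(x+x')^2 .
$$

By strict concavity of $s$, $\psi\le\varphi$, with equality only at $\pm(m,m)$. Writing $r_\ell=\ell^{-1}\ln(\ell+1)$, we get

$$
N^{-1}\ln\Xi(\text{all})\le\varphi+C\kappa+r_\ell .\tag{10}
$$

Together with Eqs. (7) and (8), this gives

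$$
|p-\varphi(K)|\le C\kappa+r_\ell+o(1).\tag{11}
$$

### B. Critical temperatures

We now prove that the system is ordered at $T=T_*/K$.

The blocks form a torus $(\mathbb Z/L\mathbb Z)^d$. A *cell* is a cube of $2^d$ blocks, labeled by its corner block. It contains $2^{d-1}$ segments. Fix $0<\delta<m$, and call a cell *bad* in any of three cases:

1. Its variables $\sigma_i(\tau)$ make more than $\delta\ell$ jumps in total.
2. At $\tau=0$, some segment has a pair $(x,x')$ that is not within $\delta$ of $\pm(m,m)$ in the maximum norm.
3. Neither of the above holds, but its segments do not all have the same sign.

In a good cell, all block averages at $\tau=0$ are within $\delta$ of the same value $\pm m$. Neighboring cells share blocks, so neighboring good cells have the same sign.

*Reflection positivity.* Exchange particles and holes of both species on one sublattice, as in Ref. [15]. The interaction is unchanged, $\sigma_i$ becomes $2n_i^a-1$, and each hopping term becomes pair creation plus pair annihilation. The new Hamiltonian is invariant under translations and under reflections $\theta$ in planes between sites.

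Fix the list of events on the bonds crossing such a plane: their times, bonds, species and types. The weight then factorizes into two mirror-image halves, times a positive constant. So $\mathbb E[F\,\theta F]$ is a positive mixture of squares, for every real function $F$ of the worldlines in one half.

The chessboard estimate [16] therefore applies. Each of our three events is invariant under reflections of the cell, so the estimate takes the following form. Tile the torus with disjoint cells. Let $E_j$ be the event that every cell of the tiling is of type $j$, and put $z_j=\mathbb P(E_j)^{2^d\ell/N}$. Then the probability that given cells of the tiling have given types is at most the product of the corresponding $z_j$.

We bound each $\Xi(E_j)$, using the segments of this tiling in Eq. (8).

*Type 1.* On $E_1$ we have $2n\ge2^{-d}\delta N$. Insert the factor $e^{2n-2^{-d}\delta N}\ge1$ in the derivation of Eq. (10). This gives

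$$
N^{-1}\ln\Xi(E_1)\le\varphi-2^{-d}\delta+C\kappa+r_\ell .
$$

*Type 2.* By compactness, at least one segment per cell has $\psi\le\varphi-c_\delta$, for some $c_\delta>0$. Thus

$$
N^{-1}\ln\Xi(E_2)\le\varphi-2^{1-d}c_\delta+C\kappa+r_\ell .
$$

*Type 3.* This case needs accuracy of order $\kappa^2$. Set $h_i=h_I=KM_I(0)$ for $i\in I$, and use the identity

$$
\frac K2M_I(\tau)^2=h_IM_I(\tau)-\frac{h_I^2}{2K}+\frac K2\big[M_I(\tau)-M_I(0)\big]^2 .
$$

By Eq. (9) and $\nu_I\le\delta\ell$, the last term contributes at most $K\delta n/2$ to $\mathcal Q$. For a fixed array $(h_I)$, we may drop all remaining constraints on $\omega$. The contribution to $\Xi(E_3)$ is then at most

$$
Z_a\big(\kappa e^{K\delta/2},h\big)\exp\Big(-\sum_ih_i^2/2K\Big).
$$

Now apply Eq. (6). The single-site terms sum to at most $N\varphi$. Every $h_i$ lies within $K\delta$ of $\pm Km$, so every bond has $g\le1/4K+C\delta$. Each cell contains two adjacent segments of opposite sign, and on the $2\ell$ bonds between them this bound is lower by $\Gamma$. There are at most $(2\ell+1)^{N/2\ell}\le e^{r_\ell N}$ arrays. Therefore

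$$
N^{-1}\ln\Xi(E_3)\le\varphi+\kappa^2\Big[\frac d{4K}-2^{1-d}\Gamma+C\delta\Big]+C\kappa^3+r_\ell .
$$

Compare these three bounds with Eq. (7). Choose, in this order, $\delta$ small, $\kappa$ small, $\ell$ large and $U/t$ small. Then $N^{-1}\ln\mathbb P(E_j)\le-2^{-d}\Gamma\kappa^2$ for large $L$, that is,

$$
z_j\le e^{-\Gamma\kappa^2\ell},\qquad j=1,2,3 .
$$

Among any $n$ distinct cells, at least $n/2^d$ belong to one tiling. So $n$ given cells are all bad with probability at most $\zeta^n$, where

$$
\zeta=\big(3e^{-\Gamma\kappa^2\ell}\big)^{1/2^d}.
$$

We can make $\zeta$ as small as we wish by increasing $\ell$.

*Peierls argument.* Take two cells on a coordinate line, at distance $D\le L/2$. Lift a coordinate plane through them to $\mathbb Z^2$, and work in a large rectangle.

Suppose the cells are good but have opposite signs. By planar duality they are separated by a set of bad cells that is connected through edges or corners. This set meets the line between them at some position $j$. It must reach distance $\min(j,D-j)$ from that point, since otherwise a path could go around it. So there is a self-avoiding path of $\min(j,D-j)+1$ bad cells starting at $j$, and these cells are distinct on the torus. The same conclusion holds trivially if one of the two cells is itself bad.

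The probability that the two cells are not both good with the same sign is therefore at most

$$
2\sum_{n\ge1}8^{n-1}\zeta^n\le4\zeta\qquad(\zeta\le1/16).
$$

Any two cells are joined by $d$ such steps. Thus the product of any two block averages is within $3\delta$ of $m^2$, except with probability $4d\zeta$. Averaging over blocks gives

$$
|\langle M^2\rangle-m^2|\le3\delta+8d\zeta .
$$

This is the first bound in Eq. (2). In particular, the ordering temperature is at least $T_*/K$.

*Order of the light component.* Put $Y=-\beta UM_b/4$, and denote imaginary-time averages by bars. Inserting $e^{\xi N\bar Y}$ in the path integral replaces $\sigma_i$ by $\sigma_i+\xi$ in $H_b$. For $|\xi|\le1$, Eq. (8) still holds, with $\mathcal Q$ increased by $N(K\xi\bar M+K\xi^2/2)$. Equations (7) and (10) then give

$$
\mathbb E\,e^{\xi N(\bar Y-K\bar M)}\le e^{N(K\xi^2/2+r)},
$$

where $r>0$ is independent of $L$ and can be made arbitrarily small by our choice of parameters. Take $\xi=\pm\sqrt r$. Markov's inequality shows that $|\bar Y-K\bar M|\le C\sqrt r$, except with probability $2e^{-rN}$.

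For a self-adjoint diagonal observable $O$, the Duhamel inequality [17] reads

$$
0\le\langle O^2\rangle-\mathbb E\,\bar O^2\le\frac\beta{12}\big\langle[O,[H,O]]\big\rangle .
$$

The right side is of order $1/N$ for $O=M$, $Y$ and $M+Y$. Since $Y$ is bounded uniformly in $L$, it follows that $|\langle MY\rangle-K\langle M^2\rangle|\le C\sqrt r$ for large $L$. As $4K/\beta U=U\lambda/2\pi t$, this proves the second bound in Eq. (2). The negative sign means that the two species prefer opposite sublattices.

### C. Entropy curves

At fixed Hamiltonian, $p$ is convex in $\beta$ and $S/N=p-\beta\,\partial_\beta p$. Replacing $\beta$ by $\beta(1\pm\alpha)$ multiplies $K$ and $\kappa$ by $1\pm\alpha$, so Eq. (11) holds at these temperatures too. By convexity, $\beta\,\partial_\beta p$ lies between the two difference quotients.

For $K>1$ the function $\varphi$ is smooth, and $\varphi-K\varphi'=s(m)$. Hence

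$$
|S/N-s(m)|\le C\alpha+\frac C\alpha\big[\kappa+r_\ell+o(1)\big].
$$

Fix $\alpha$ small before choosing $\kappa$, $\ell$ and $U/t$. This gives the third bound in Eq. (2) and completes the proof of Theorem 1. ∎

*Proof of Theorem 2.* Constants here may depend on $m$. Let $S_a$ and $S_b$ be the entropies of the two reduced states.

The entropy $S_a$ is at most the Shannon entropy of $\sigma$, and $M$ takes $N+1$ values. Also, $s(M)$ is a decreasing concave function of $M^2$. So $\langle M^2\rangle\ge m^2$ implies

$$
S_a\le\ln(N+1)+N\langle s(M)\rangle\le\ln(N+1)+Ns(m).\tag{12}
$$

Write $H=E_0+\mathcal E+H_1$. Then $\|H_1\|\le\vartheta tN$, where $\vartheta=C[(U+t_a+t')/t+1/R]$ is small. The relative entropy of the Gibbs state with respect to the Gibbs state of $\mathcal E$ is at most $2\beta\vartheta tN$. Restricting to each species in turn, and using monotonicity of relative entropy,

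$$
N\ln2-S_a\le2\beta\vartheta tN,\qquad \beta\langle\mathcal E\rangle-N\ln2\le2\beta\vartheta tN .
$$

The first inequality and Eq. (12) force $T\le C\vartheta t$. The second then gives $\langle\mathcal E\rangle\le C\vartheta tN$. Taking $\beta_1t=\vartheta^{-1/2}$,

$$
S_b\le\beta_1\langle\mathcal E\rangle+\ln\operatorname{Tr}_be^{-\beta_1\mathcal E}\le C\sqrt\vartheta\,N .
$$

The theorem follows from $S\le S_a+S_b$. ∎

## IV. Experimental hold times

This section is an estimate, not a theorem. Reference [1] requires the hold time to be long compared with $2\pi\hbar/\min(t_a,T_c)$. In our regime the smaller scale is $t_a=\kappa T_*/K$, so

$$
t_{\rm exp}\gg\frac{16\pi^2\hbar K\,t}{\kappa U^2\ln(t/U)} .
$$

This time diverges in the limit where the entropy approaches $\ln2$. Moreover, our errors decay only as powers of $1/\ln(t/U)$, so the proof gives no practical value of $u_0$. How much of the gain remains at moderate anisotropy and coupling is a question for simulation.

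## V. Conclusion

Two-component hard-core bosons at half filling, with only on-site interactions, can form a double checkerboard at entropies per particle arbitrarily close to $\ln2$. This exceeds both the simulated values $0.25$ and $0.5$ and the Ising limits $0.306$ and $0.558$. For weakly coupled light chains, the largest entropy compatible with an order parameter $m>0$ tends exactly to $s(m)$, in every dimension $d\ge2$.

The ordered state has the symmetry of the Ising antiferromagnet, but it is a weak-coupling state in which the light density is only slightly modulated. We have not determined the optimal entropy for isotropic hopping or for the $xy$-ferromagnet.
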